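# A short proof of the affine Jacobi–Trudi identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Warnaar conjectured six affine Jacobi–Trudi identities for rectangular Hall–Littlewood polynomials of types B, C and BC. Fischer, Gangl, Gutiérrez and Kumari proved them by first establishing six character expansions. We obtain all twelve formulas from one argument, whose ingredients are the Vandermonde determinant and a telescoping sum. The same argument gives a formula for arbitrary values of the parameters $s_1,s_2$.

## 1. The theorem

Fix $n,k\ge1$ and indeterminates $t^{1/2},x_1,\dots,x_n$. The $\mathrm{BC}_n$ Hall–Littlewood polynomial $P=P^{\mathrm{BC}_n}_{(k^n)}(x;t,s_1,s_2)$ is

$$
P=\frac1{[n]_t!}\sum_{\pi\in\mathbb Z_2\wr S_n}\pi\Bigg(\prod_{i=1}^n x_i^{-k}\frac{(1-s_1x_i)(1-s_2x_i)}{1-x_i^2}\prod_{i<j}\frac{(tx_i-x_j)(1-tx_ix_j)}{(x_i-x_j)(1-x_ix_j)}\Bigg). \tag{1}
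$$

Here $[n]_t!=\prod_{i=1}^n(1-t^i)/(1-t)$, and the group acts by permuting and inverting the variables. The polynomials $P^{\mathrm B_n}_{(k^n)}(x;t,s)$ and $P^{\mathrm C_n}_{(k^n)}(x;t,s)$ are the cases $(s_1,s_2)=(s,-1)$ and $(s^{1/2},-s^{1/2})$.

Let $\dot e_r=e_r(x_1,x_1^{-1},\dots,x_n,x_n^{-1})$, which is zero unless $0\le r\le 2n$. Let $so_\lambda$, $sp_\lambda$ and $o_\lambda$ be the irreducible characters of $\mathrm{SO}(2n+1)$, $\mathrm{Sp}(2n)$ and $\mathrm O(2n)$, written as Laurent polynomials in $x_1,\dots,x_n$. We consider six cases.

| case | $(s_1,s_2)$ | $\chi$ | $c$ | $\varepsilon$ | $K$ | $\sigma$ | $\kappa$ |
|---|---|---|---|---|---|---|---|
| 1 | $(0,-1)$ | $so$ | $1/2$ | $+1$ | $2k+1$ | $-1$ | $1$ |
| 2 | $(-t^{1/2},-1)$ | $so$ | $1/2$ | $+1$ | $2k$ | $+1$ | $1$ |
| 3 | $(1,-1)$ | $o$ | $0$ | $+1$ | $2k$ | $-1$ | $2$ |
| 4 | $(0,0)$ | $sp$ | $1$ | $-1$ | $2k+2$ | $+1$ | $1$ |
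| 5 | $(t^{1/2},-t^{1/2})$ | $sp$ | $1$ | $-1$ | $2k$ | $-1$ | $2$ |
| 6 | $(-t^{1/2},0)$ | $sp$ | $1$ | $-1$ | $2k+1$ | $-1$ | $1$ |

For $1\le i,j\le k$, $y\in\mathbb Z$ and $m\in c+\mathbb Z$, put

$$
\rho_j=j-1+c,\qquad w_j(y)=\sigma^y\,t^{Ky^2/2+\rho_jy},\qquad A_i(m)=\dot e_{n+m-\rho_i}+\varepsilon\,\dot e_{n+m+\rho_i}.
$$

In every case $0\le\rho_1<\dots<\rho_k\le K/2$. For $y\in\mathbb Z^k$, write $|y|=y_1+\dots+y_k$ and $\operatorname{neg}(y)=\#\{j:y_j<0\}$.

Suppose that $\nu_1,\dots,\nu_k$ are distinct elements of $\{0,\dots,n+k-1\}$, with increasing rearrangement $\nu_{(1)}<\dots<\nu_{(k)}$. Let $\operatorname{inv}(\nu)$ be the number of inversions of $\nu$. Let $\lambda(\nu)\subseteq(k^n)$ be the partition whose conjugate is given by $\lambda(\nu)'_j=n-\nu_{(j)}+j-1$.

**Theorem 1.** *In each of the six cases the following hold.*

**(a)** *A single determinant:*
$$
\kappa P=\det_{1\le i,j\le k}\Big(\sum_{y\in\mathbb Z}w_j(y)\,A_i(\rho_j+Ky)\Big). \tag{2}
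$$

**(b)** *The affine Jacobi–Trudi identities:*
$$
P=\frac1\kappa\sum_{y\in\mathbb Z^k}\det_{1\le i,j\le k}\Big(\sigma^{y_i}t^{Ky_i^2/2-\rho_jy_i}\big(\dot e_{n-i+j-Ky_i}+\varepsilon\,\dot e_{n+i+j+2c-2-Ky_i}\big)\Big). \tag{3}
$$
*In case 5 we also have*
$$
P=\sum_{y\in\mathbb Z^k,\ |y|\text{ even}}\ \det_{1\le i,j\le k}\Big(t^{Ky_i^2/2-jy_i}\big(\dot e_{n-i+j-Ky_i}-\dot e_{n+i+j-Ky_i}\big)\Big). \tag{4}
$$

**(c)** *The character expansions: with $\nu_j=|\rho_j+Ky_j|-c$,*
$$
P=\sum_{y}\sigma^{|y|}\,\varepsilon^{\operatorname{neg}(y)}\,(-1)^{\operatorname{inv}(\nu)}\;t^{\sum_j(Ky_j^2/2+\rho_jy_j)}\;\chi_{\lambda(\nu)}. \tag{5}
$$
*The sum is over the $y\in\mathbb Z^k$ for which the $\nu_j$ are distinct elements of $\{0,\dots,n+k-1\}$. In case 5 we also require $y_k\ge0$.*

### Previous work

Warnaar [W, Conjectures 1.2–1.4] conjectured (b), with case 5 in the form (4). He proved it for $k=1$, and proved cases 1 and 6 for $t=1$.

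Fischer, Gangl, Gutiérrez and Kumari [FGGK] discovered (c) and gave what is, to my knowledge, the only previous proof of (b) and (c). Part (c) is their Theorems 1.1, 1.3 and 1.5. (For $c=1/2$ they write $\nu_j$ in the equivalent form $|Ky_j+j|-[y_j\ge0]$, where the bracket is $1$ or $0$ as the statement is true or false.) Part (b) is their Corollaries 1.2, 1.4 and 1.6.

They write $P$ as an $n\times n$ determinant and expand it over the orientations of four families of labelled graphs. They then parametrise the surviving orientations and compute their signs and weights. The six cases of (c) and the six cases of (b) are then derived separately.

### What is new

We never expand the $n\times n$ determinant. Its columns come from polynomials in one variable, and a telescoping sum shows that $k$ explicit linear functionals annihilate these polynomials. This gives (a) at once. Expanding (a) by rows gives (b), and expanding it by columns gives (c).

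No graphs or enumeration are needed, and the six cases are treated together. Section 5, which is not needed for Theorem 1, extends (a) to arbitrary $s_1,s_2$.

The two lemmas of Section 2 are proved in full, but their ideas are known. Lemma 2 is a variant of [FGGK, Lemma 4.1]. A determinant of the same kind appears, together with Jacobi's complementary-minor theorem, in Yao's work on coloured partitions [Y]. Lemma 3 is the standard device for averaging products of characteristic polynomials of random matrices; compare [BH, D].

### Quoted results

The proof of Theorem 1 quotes two textbook results, both also used in [FGGK]. The first is the symmetrisation identity [Ma, III, (1.4)], with the order of the variables reversed:

$$
\sum_{\pi\in S_n}\pi\Big(\prod_{i<j}\frac{tx_i-x_j}{x_i-x_j}\Big)=[n]_t!. \tag{6}
$$

The second is needed only for (c). It is the classical dual Jacobi–Trudi formula [FH, §24.2], [FK]: for $\lambda\subseteq(k^n)$ and $(\chi,c,\varepsilon)$ as in the table,

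$$
\det_{1\le i,j\le k}\big(\dot e_{\lambda'_j-j+i}+\varepsilon\,\dot e_{\lambda'_j-j-i+2-2c}\big)=\begin{cases}\chi_\lambda&\text{if }c\ne0,\\ 2\chi_\lambda&\text{if }c=0.\end{cases} \tag{7}
$$

## 2. Two uses of the Vandermonde determinant

In this section $s_1,s_2$ are arbitrary, and $\mathbb F$ is a field containing the $x_i$ and all the parameters. Put

$$
u_i=x_i+x_i^{-1},\qquad \Delta=\prod_{i<j}(u_j-u_i),\qquad E(u)=\prod_{i=1}^n(u_i-u),\qquad f(x)=x^k\,\frac{(x-s_1)(x-s_2)}{x^2-1}.
$$

**Lemma 2.** *For each $r\ge0$ there is a monic polynomial $p_r$ of degree $k+r$ such that*
$$
p_r(x+1/x)=f(x)\,(x+t/x)^r+f(1/x)\,(1/x+tx)^r. \tag{8}
$$
*Moreover, $\Delta\cdot P=\det_{1\le i,j\le n}\big(p_{j-1}(u_i)\big)$.*

*Proof.* The right side of (8) is $\big(N(x)-N(1/x)\big)/(x-1/x)$, where
$$
N(x)=x^{k-1}(x-s_1)(x-s_2)(x+t/x)^r.
$$
Now $N(x)$ is $x^{k+r+1}$ plus a combination of powers $x^m$ with $|m|\le k+r$. For $m\ge1$, the quotient $(x^m-x^{-m})/(x-1/x)$ is a monic polynomial of degree $m-1$ in $x+1/x$. This proves the first claim.

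In (1), every factor other than the product in (6) is symmetric. Summing over $S_n$ first therefore gives
$$
P=\sum_{\xi}\ \prod_{i}f(1/\xi_i)\prod_{i<j}\frac{1-t\xi_i\xi_j}{1-\xi_i\xi_j},
$$
where each $\xi_i$ runs over $\{x_i,1/x_i\}$. By Vandermonde's formula,
$$
\prod_{i<j}\frac{1-t\xi_i\xi_j}{1-\xi_i\xi_j}=\prod_{i<j}\frac{(1/\xi_j+t\xi_j)-(1/\xi_i+t\xi_i)}{(1/\xi_j+\xi_j)-(1/\xi_i+\xi_i)}=\frac{\det\big((1/\xi_i+t\xi_i)^{j-1}\big)}{\Delta}.
$$
Move the factor $f(1/\xi_i)$ and the sum over $\xi_i$ into row $i$. By (8), the entries become $p_{j-1}(u_i)$. ∎

**Lemma 3.** *Let $L_1,\dots,L_k:\mathbb F[u]\to\mathbb F$ be linear functionals that vanish on $p_0,\dots,p_{n-1}$. Let $\phi_1,\dots,\phi_k$ be polynomials of degree less than $k$. Then*
$$
\det_{1\le i,j\le k}\big(L_j(\phi_iE)\big)=P\cdot\det_{1\le i,j\le k}\big(L_j(\phi_i)\big).
$$

*Proof.* Both sides are multilinear and alternating in the $\phi_i$, which lie in a space of dimension $k$. So we may take $\phi_i=u^{i-1}$.

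Let $v_1,\dots,v_k$ be new variables, and let $V$ be the square matrix with rows
$$
\big(1,\ v,\ \dots,\ v^{k-1},\ p_0(v),\ \dots,\ p_{n-1}(v)\big),\qquad v=v_1,\dots,v_k,u_1,\dots,u_n.
$$
These polynomials are monic of degrees $0,1,\dots,k+n-1$. Hence $\det V$ is the Vandermonde product of $v_1,\dots,v_k,u_1,\dots,u_n$, that is,
$$
\det V=\Delta\prod_{i<j}(v_j-v_i)\prod_{j}E(v_j)=\Delta\cdot\det_{1\le i,j\le k}\big(v_j^{i-1}E(v_j)\big).
$$

Apply $L_j$ in the variable $v_j$, for each $j$. In both determinants $v_j$ occurs in only one row or column, so $L_j$ acts on its entries. The right side becomes $\Delta\cdot\det\big(L_j(u^{i-1}E)\big)$.

Since $L_j(p_r)=0$, the matrix $V$ becomes block triangular. By Lemma 2, its determinant becomes $\det\big(L_j(u^{i-1})\big)\cdot\Delta P$. Cancel $\Delta$. ∎

## 3. Proof of Theorem 1(a)

Write $[z^m]$ for the coefficient of $z^m$, and define
$$
L_j(h)=\sum_{y\in\mathbb Z}w_j(y)\,[z^{\rho_j+Ky}]\Big((z^c+\varepsilon z^{-c})\,h(-z-1/z)\Big),\qquad h\in\mathbb F[u]. \tag{9}
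$$
The sum is finite. Define $\phi_i$ by
$$
\phi_i(-z-1/z)=\frac{z^{\rho_i}+\varepsilon z^{-\rho_i}}{z^c+\varepsilon z^{-c}}.
$$
For each of the three pairs $(c,\varepsilon)$, the right side is a Laurent polynomial of degree $i-1$ that is invariant under $z\mapsto1/z$. So $\phi_i$ is a polynomial of degree $i-1$. We now compute the three quantities in Lemma 3.

**Step 1: $L_j(p_r)=0$.** By (8),
$$
(z^c+\varepsilon z^{-c})\,p_r(-z-1/z)=G(z)+\varepsilon G(1/z),
$$
where
$$
G(z)=(z^c+\varepsilon z^{-c})\,f(-z)\,(-z-t/z)^r=(-1)^{k+r}\,z^{K/2}\,b(z)\,(z+t/z)^r.
$$
The last equality defines $b$. Substituting $s_1,s_2$ into $f(-z)=(-1)^kz^k(z+s_1)(z+s_2)/(z^2-1)$ gives the following values.

| case | 1, 4 | 3 | 2, 6 | 5 |
|---|---|---|---|---|
| $b(z)$ | $1$ | $2$ | $z^{1/2}-(t/z)^{1/2}$ | $z-t/z$ |
| $-\varepsilon\sigma$ | $+1$ | $+1$ | $-1$ | $-1$ |

So in every case the substitution $z\mapsto t/z$ multiplies $z^{-K/2}G(z)$ by $-\varepsilon\sigma$. Writing $G(z)=\sum_m g_mz^m$, this says
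$$
\varepsilon\,g_{-m}=-\sigma\,t^{m+K/2}\,g_{m+K}.
$$
For $m=\rho_j+Ky$ we have $\sigma t^{m+K/2}w_j(y)=w_j(y+1)$. Therefore
$$
L_j(p_r)=\sum_{y}w_j(y)\big(g_{\rho_j+Ky}+\varepsilon g_{-\rho_j-Ky}\big)=\sum_{y}\Big(w_j(y)\,g_{\rho_j+Ky}-w_j(y+1)\,g_{\rho_j+K(y+1)}\Big)=0.
$$

**Step 2: $L_j(\phi_iE)$ is the $(i,j)$ entry in (2).** We have
$$
E(-z-1/z)=z^{-n}\prod_{i=1}^n(1+x_iz)(1+z/x_i)=\sum_m\dot e_{n+m}z^m. \tag{10}
$$
Hence the coefficient of $z^m$ in $(z^{\rho_i}+\varepsilon z^{-\rho_i})E(-z-1/z)$ is $A_i(m)$, as required.

**Step 3: $\det\big(L_j(\phi_i)\big)=\kappa$.** By definition,
$$
L_j(\phi_i)=\sum_y w_j(y)\,[z^{\rho_j+Ky}]\big(z^{\rho_i}+\varepsilon z^{-\rho_i}\big).
$$
Since $0\le\rho_i,\rho_j\le K/2$, the term $z^{\rho_i}$ contributes $\delta_{ij}$. For the same reason, the term $\varepsilon z^{-\rho_i}$ contributes in only two situations:

- $\rho_i=\rho_j=0$ and $y=0$. This happens only in case 3, with $i=j=1$, and contributes $\varepsilon=1$.
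- $\rho_i=\rho_j=K/2$ and $y=-1$. This happens only in case 5, with $i=j=k$, and contributes $\varepsilon\sigma=1$.

So the matrix is the identity, except for one diagonal entry $2$ in cases 3 and 5.

Lemma 3 now gives (2). ∎

## 4. Proof of Theorem 1(b) and (c)

**Expansion by rows.** In row $i$ of (2), call the summation index $-y_i$. Linearity in the rows gives (3).

**Expansion by columns.** In column $j$ of (2), call the summation index $y_j$. Linearity in the columns gives
$$
\kappa P=\sum_{y\in\mathbb Z^k}D(y),\qquad D(y)=\prod_{j=1}^k w_j(y_j)\cdot\det_{1\le i,j\le k}\big(A_i(\rho_j+Ky_j)\big). \tag{11}
$$

By (10), $\dot e_{n+m}=\dot e_{n-m}$, and so $A_i(-m)=\varepsilon A_i(m)$. The number $\rho_j+Ky_j$ is negative exactly when $y_j<0$. It can vanish only if $c=0$, so $\nu_j=|\rho_j+Ky_j|-c$ is a nonnegative integer. The determinant in (11) is therefore $\varepsilon^{\operatorname{neg}(y)}\det\big(A_i(\nu_j+c)\big)$, where
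$$
A_i(\nu_j+c)=\dot e_{(n-\nu_j-1)+i}+\varepsilon\,\dot e_{(n-\nu_j-1)-i+2-2c}.
$$

This matrix has a zero column if some $\nu_j\ge n+k$, and two equal columns if two of the $\nu_j$ coincide. Otherwise, sort the columns by increasing $\nu_j$, at the cost of a factor $(-1)^{\operatorname{inv}(\nu)}$. Since $n-\nu_{(j)}-1=\lambda(\nu)'_j-j$, the result is the matrix in (7) for $\lambda=\lambda(\nu)$.

Thus $D(y)$ is the summand of (5), or twice that summand in case 3, where $\kappa=2$. This proves (5) except in case 5.

**The factor 2 in case 5.** Here $\rho_k=K/2$ and $\sigma=\varepsilon=-1$. The involution $y_k\mapsto-1-y_k$ changes the sign of both $w_k(y_k)$ and $A_i(\rho_k+Ky_k)$, so it preserves $D(y)$.

It exchanges $y_k\ge0$ with $y_k<0$. So (11) becomes $P=\sum_{y_k\ge0}D(y)$, which is (5).

It also changes the parity of $|y|$, so $\sum_y(-1)^{|y|}D(y)=0$. In other words, the determinant in (2), which equals $2P$ for $\sigma=-1$, vanishes when $\sigma$ is replaced by $+1$. Expanding these two determinants by rows and averaging gives (4). ∎

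This completes the proof of Theorem 1.

## 5. Arbitrary parameters

The special values of $s_1,s_2$ were used only to make $b(z)$ symmetric or antisymmetric under $z\mapsto t/z$. For general parameters, this symmetry can be restored by inserting a weight.

Let $s_1,s_2$ be indeterminates. Regard $(a;t)_\infty=\prod_{i\ge0}(1-at^i)$ as a power series in $a$ over $\mathbb Q(t)$. Define
$$
W(z)=\prod_{a=1}^2\frac1{(-s_az;t)_\infty\,(-s_a/z;t)_\infty},\qquad \mathcal E_m=[z^m]\Big(W(z)\sum_r\dot e_{n+r}z^r\Big).
$$
The coefficient $[z^m]W$ has order at least $|m|$ in $s_1,s_2$. Hence all the sums below converge as formal power series in $s_1,s_2$.

**Theorem 4.** *With $K=2k+2$,*
$$
P^{\mathrm{BC}_n}_{(k^n)}(x;t,s_1,s_2)=(s_1s_2;t)_\infty\det_{1\le i,j\le k}\Big(\sum_{y\in\mathbb Z}t^{Ky^2/2+jy}\big(\mathcal E_{j-i+Ky}-\mathcal E_{j+i+Ky}\big)\Big).
$$

I have not seen this formula stated before. It is close in spirit to Mimachi's integral representation of rectangular Koornwinder polynomials [Mi], whose weight contains factors of the same form as $W$.

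*Proof.* Take $c,\varepsilon,K,\sigma$ as in case 4, and insert the factor $W(z)=W(1/z)$ inside the large bracket in (9). In Step 1, $b(z)$ becomes
$$
(1+s_1/z)(1+s_2/z)\,W(z)=\prod_{a=1}^2\frac1{(-s_az;t)_\infty\,(-s_at/z;t)_\infty}.
$$
This is invariant under $z\mapsto t/z$, so the same telescoping sum gives $L_j(p_r)=0$. As in Step 2, the determinant in the theorem is $\det\big(L_j(\phi_iE)\big)$. Lemma 3 gives
$$
\det\big(L_j(\phi_iE)\big)=P\cdot Z(s_1,s_2),\qquad Z(s_1,s_2)=\det\big(L_j(\phi_i)\big). \tag{12}
$$

The series $Z$ does not depend on $n$ or on the $x_i$. To find it, take $n=1$ in (12) and multiply by $x_1^k$. Both sides are then polynomials in $x_1$, and we set $x_1=s_1$.

On the left, $x_1E(-z-1/z)$ becomes $(1+s_1z)(1+s_1/z)$. Multiplying $W$ by this factor replaces $s_1$ by $ts_1$. On the right, $x_1^kP$ becomes $s_1^k\big(f(s_1)+f(1/s_1)\big)=1-s_1s_2$. Hence
$$
Z(ts_1,s_2)=(1-s_1s_2)\,Z(s_1,s_2).
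$$

So the power series $(s_1s_2;t)_\infty Z$ is invariant under $s_1\mapsto ts_1$, and is therefore independent of $s_1$. By symmetry it is independent of $s_2$. Its value is $Z(0,0)=1$, by Step 3. Substituting into (12) proves the theorem. ∎
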